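\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\rank}{rank}

\title{An Improved Upper Bound for the Ramsey Multiplicity of Large Cliques via Sparse Random Recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{Ramsey multiplicity constant} $c_t$ is the limiting minimum density of monochromatic copies of $K_t$ in a two-coloring of the edges of a large complete graph. A uniformly random coloring shows that $c_t\le 2^{1-\binom t2}$. Thomason improved this estimate by a constant factor, and Jagger, \v{S}\v{t}ov\'i\v{c}ek, and Thomason lowered the factor to $0.835$. We show that $c_t\le 0.7431\cdot 2^{1-\binom t2}$ for every sufficiently large $t$. The construction starts from one of Thomason's quadratic-form colorings and randomly thins one color class, moving a $\Theta(t^{-2})$ fraction of its edges to the other class. We evaluate the resulting clique densities by a character sum over symmetric binary matrices. We also show that, without this recoloring, no nondegenerate binary quadratic form gives a factor below $0.7604$ for large $t$. In particular, Thomason's colorings are not asymptotically optimal.
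\end{abstract}

\section{Introduction}

For integers $N\ge t\ge 3$, let $k_t(N)$ be the least number of monochromatic copies of $K_t$ in a red--blue coloring of the edges of $K_N$. By averaging, the ratio $k_t(N)/\binom Nt$ is nondecreasing in $N$. Its limit $c_t$ is called the \emph{Ramsey multiplicity constant} of $K_t$, and it is positive by Ramsey's theorem.

In a uniformly random coloring, a given copy of $K_t$ is monochromatic with probability $2^{1-\binom t2}$. It is therefore convenient to work with the normalized quantity
\[
    \gamma_t:=2^{\binom t2-1}c_t\le 1,
\]
which measures how much can be gained over a random coloring. The value of $\gamma_t$ is not known for any $t\ge4$. This paper concerns its behavior as $t\to\infty$.

\subsection{Classical Bounds and Recent Progress}

Goodman \cite{Goodman59} proved that $\gamma_3=1$, and Erd\H{o}s \cite{Erdos62} conjectured that $\gamma_t=1$ for every $t$. Thomason \cite{Thomason89} disproved the conjecture for all $t\ge4$. His counterexamples, known as \emph{orthogonal towers}, color a pair of vectors according to the value of a binary quadratic form at their difference. They show in particular that $\gamma_t\le0.936$ for $t\ge6$.

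Jagger, \v{S}\v{t}ov\'i\v{c}ek, and Thomason \cite{JST96} studied such colorings through an expansion over subgraphs, a method developed further in \cite{Thomason97}. They obtained
\begin{equation}\label{eq:jst}
    \gamma_t\le0.835
\end{equation}
for all large $t$. To our knowledge, this is the best published upper bound that is valid for all large $t$.

Later constructions have mainly addressed small cliques. Franek and R\"odl \cite{FR93} found further counterexamples by computer. Better bounds for particular small values of $t$ were obtained by Deza, Franek, and Liu \cite{DFL12} and by Parczyk, Pokutta, Spiegel, and Szab\'o \cite{PPSS}. In the opposite direction, Conlon \cite{Conlon12} proved that $c_t\ge C^{-(1+o(1))t^2}$ with $C\approx2.18$, which is far from the upper bound.

\subsection{Main Results}

Our main theorem lowers the constant in Equation~\eqref{eq:jst}.

\begin{theorem}\label{thm:main}
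For every sufficiently large $t$,
\[
    c_t\le 0.7431\cdot2^{1-\binom t2}.
\]
\end{theorem}

The constant comes from a one-parameter family of bounds. For an integer $r\ge0$ and a real number $\kappa\ge0$, put
\begin{equation}\label{eq:gamma}
    a_r:=2^{-\binom r2}\prod_{i=1}^{\lfloor r/2\rfloor}\frac{4^i}{4^i-1},
    \qquad
    \Gamma(\kappa):=\frac12\left(e^{-\kappa}+\sum_{r\ge0}(-1)^ra_r\,e^{\kappa/2^r}\right).
\end{equation}

\begin{theorem}\label{thm:family}
For every fixed $\kappa\ge0$, we have $\limsup_{t\to\infty}\gamma_t\le\Gamma(\kappa)$.
\end{theorem}

Theorem~\ref{thm:main} is obtained by taking $\kappa=1/5$. The case $\kappa=0$ involves no new construction: the number $\Gamma(0)=0.7604\ldots$ is the limiting ratio of one of Thomason's towers. The next theorem shows that no other tower does better, so the further gain is due to the recoloring. The towers are defined in Section~\ref{sec:towers}.

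\begin{theorem}\label{thm:towers}
In every orthogonal tower, the density of monochromatic copies of $K_t$ is at least $(\Gamma(0)-o(1))\,2^{1-\binom t2}$. Here $o(1)\to0$ as $t\to\infty$, uniformly in the dimension and the type of the tower.
\end{theorem}

These results improve the constant only. They fall short of deciding whether $\gamma_t\to0$, and we make no claim that the constant in Theorem~\ref{thm:main} is optimal.

\subsection{Organization}

Section~\ref{sec:coloring} defines the colorings and explains why recoloring helps. Section~\ref{sec:estimates} evaluates the relevant character sums and describes a typical symmetric matrix of given rank. In Section~\ref{sec:densities}, we compute the limiting densities of red and blue cliques. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{The Recolored Tower and Proof Strategy}\label{sec:coloring}

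We first reduce the problem to a finite weighted model, and then specify the weights.

\subsection{Preliminaries}

Throughout the paper, we write
\[
    [t]:=\{1,\ldots,t\},\qquad n:=t-1,\qquad M:=\binom t2=\frac{n(n+1)}2 .
\]
A graph $F$ on $[t]$ is identified with its edge set, so that $|F|$ is its number of edges. All ranks are taken over $\F_2$, and all asymptotic notation refers to $t\to\infty$.

\begin{lemma}\label{lem:weights}
Let $V$ be a nonempty finite set, and let $w:V\times V\to[0,1]$ be symmetric. If $x_1,\ldots,x_t$ are independent uniform elements of $V$, then
\[
    c_t\le\E\prod_{i<j}w(x_i,x_j)+\E\prod_{i<j}\bigl(1-w(x_i,x_j)\bigr).
\]
\end{lemma}

\begin{proof}
Give the vertices of $K_N$ independent uniform labels from $V$. Given the labels, color the edges independently, making an edge with labels $x,y$ red with probability $w(x,y)$. The right-hand side is the expected proportion of monochromatic copies of $K_t$. It is therefore at least $k_t(N)/\binom Nt$ for every $N\ge t$.
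\end{proof}

We will also need the classical enumeration of symmetric binary matrices by rank.

\begin{theorem}[MacWilliams {\cite{MacWilliams69}}]\label{thm:macwilliams}
For $0\le r\le n$, the number of symmetric $n\times n$ matrices of rank $r$ over $\F_2$ is
\[
    S(n,r)=\prod_{i=1}^{\lfloor r/2\rfloor}\frac{4^i}{4^i-1}\;\prod_{i=0}^{r-1}\bigl(2^{n-i}-1\bigr).
\]
\end{theorem}

In the notation of Equation~\eqref{eq:gamma}, this formula reads
\begin{equation}\label{eq:count}
    2^{-nr}S(n,r)=a_r\prod_{i=0}^{r-1}\bigl(1-2^{i-n}\bigr).
\end{equation}
Thus the left-hand side is at most $a_r$, and it tends to $a_r$ when $r$ is fixed.

\subsection{Orthogonal Towers and Their Recoloring}\label{sec:towers}

Let $m\ge1$ and $V:=\F_2^m\times\F_2^m$. For $\sigma\in\{+1,-1\}$, define a quadratic form $Q:V\to\F_2$ by
\[
    Q(u,v):=
    \begin{cases}
        u\cdot v, & \sigma=+1,\\
        u\cdot v+u_1^2+v_1^2, & \sigma=-1.
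    \end{cases}
\]
Up to equivalence, these are the two nondegenerate quadratic forms on $V$. Both have the polar form $B(x,y):=Q(x+y)+Q(x)+Q(y)$ given by $B((u,v),(u',v'))=u\cdot v'+u'\cdot v$. Put $\chi(x):=(-1)^{Q(x)}$. For independent uniform $x,y\in V$, averaging over one pair of coordinates at a time gives
\begin{equation}\label{eq:basic}
    \E\,\chi(x)=\sigma2^{-m},
    \qquad
    \E\,(-1)^{B(x,y)}=2^{-2m}.
\end{equation}

Fix $\kappa\ge0$, and let $t$ be large enough that $\eta:=\kappa/M\le1/2$. Define
\[
    w(x,y):=
    \begin{cases}
        1, & Q(x+y)=0,\\
        \eta, & Q(x+y)=1.
    \end{cases}
\]
For $\kappa=0$, the balanced blow-ups of this coloring are the \emph{orthogonal towers} of \cite{Thomason89}, and clique densities in a tower always mean limits as the blow-up grows. For $\kappa>0$, each blue edge of the tower is independently turned red with probability $\eta$. We denote the normalized densities of red and blue cliques by
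\[
    \mathsf R:=2^M\,\E\prod_{i<j}w(x_i,x_j),
    \qquad
    \mathsf B:=2^M\,\E\prod_{i<j}\bigl(1-w(x_i,x_j)\bigr).
\]
Lemma~\ref{lem:weights} then gives
\begin{equation}\label{eq:reduction}
    \gamma_t\le\frac{\mathsf R+\mathsf B}2.
\end{equation}

\subsection{Proof Strategy}

We will take $\sigma=-1$ and $m=t-1$. Before recoloring, the differences of the labels of a red clique span a subspace on which $Q$ vanishes. Such a subspace has dimension at most $m-1=t-2$, so these differences must be linearly dependent. As a result, $\mathsf R$ is only about $0.52$. Blue cliques meet no comparable obstruction, and $\mathsf B$ tends to $1$.

This imbalance makes it profitable to move a few edges from blue to red. A blue clique survives the recoloring with probability $e^{-\kappa}+o(1)$. New red cliques arise from cliques that had only a few blue edges, and these are still less frequent than in a random coloring. For small $\kappa$, the loss of blue cliques therefore exceeds the gain of red ones.

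To make this precise, we use the subgraph expansion of \cite{JST96,Thomason97}. The contribution of a graph $F$ depends only on $|F|$ and on the rank of its Laplacian modulo $2$. We will show that large ranks contribute negligibly, and that for each fixed rank the edge density of $F$ is concentrated.

\section{Character-Sum and Rank Estimates}\label{sec:estimates}

Let $e_1,\ldots,e_n$ be the standard basis of $\F_2^n$, and put $e_t:=0$. For a graph $F$ on $[t]$, its \emph{reduced Laplacian} is the symmetric matrix
\[
    L_F:=\sum_{ij\in F}(e_i+e_j)(e_i+e_j)^{\mathsf T}\in\F_2^{n\times n}.
\]
For $i<j\le n$, the pair $ij$ belongs to $F$ exactly when $(L_F)_{ij}=1$. The pair $it$ belongs to $F$ exactly when the $i$-th row of $L_F$ has sum $1$. Hence $F\mapsto L_F$ is injective. Since there are $2^M$ graphs and $2^M$ symmetric matrices, it is a bijection.

\subsection{Character Sums}

The following lemma expresses each term of the subgraph expansion through the rank of $L_F$.

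\begin{lemma}\label{lem:character}
For every graph $F$ on $[t]$,
\[
    \tau(F):=\E\prod_{ij\in F}\chi(x_i+x_j)=\bigl(\sigma2^{-m}\bigr)^{\rank L_F}.
\]
\end{lemma}

\begin{proof}
Put $y_i:=x_i+x_t$ for $i\in[n]$. Then $y=(y_1,\ldots,y_n)$ is uniform on $V^n$. For a symmetric matrix $L\in\F_2^{n\times n}$, define
\[
    \Phi_L(y):=\sum_iL_{ii}Q(y_i)+\sum_{i<j}L_{ij}B(y_i,y_j).
\]
This expression is linear in $L$, and $\Phi_{bb^{\mathsf T}}(y)=Q\bigl(\sum_ib_iy_i\bigr)$ for every $b\in\F_2^n$. It follows that $\Phi_{L_F}(y)=\sum_{ij\in F}Q(x_i+x_j)$, and so $\tau(F)=\E(-1)^{\Phi_{L_F}(y)}$.

The matrices $bb^{\mathsf T}$ span all symmetric matrices. Consequently,
\[
    \Phi_{PLP^{\mathsf T}}(y)=\Phi_L(P^{\mathsf T}y)
\]
for every invertible $P$, because the identity holds for $L=bb^{\mathsf T}$. The mean of $(-1)^{\Phi_L(y)}$ therefore depends only on the congruence class of $L$.

Every symmetric matrix over $\F_2$ is congruent to a direct sum of blocks of the forms
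\[
    (0),\qquad(1),\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Indeed, a nonzero symmetric matrix has a principal submatrix of the second or third form. This submatrix is invertible, so it can be split off by simultaneous row and column operations, and we may continue by induction.

Different blocks involve independent variables. By Equation~\eqref{eq:basic}, the three types of block contribute the factors $1$, $\sigma2^{-m}$, and $(\sigma2^{-m})^2$, respectively. Their ranks are $0$, $1$, and $2$, which proves the lemma.
\end{proof}

\subsection{Graphs of Fixed Rank}

We next determine the typical size of a graph whose reduced Laplacian has a given rank, together with the parity of that size.

\begin{lemma}\label{lem:typical}
Fix $r\ge1$, and choose $F$ uniformly among the graphs on $[t]$ with $\rank L_F=r$. Then, as $t\to\infty$,
\begin{enumerate}[label=\textup{(\roman*)}]
    \item $|F|/M$ converges in probability to $(1-2^{-r})/2$;
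    \item $\E(-1)^{|F|}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be symmetric of rank $r$, and let the columns of $A\in\F_2^{n\times r}$ form a basis of its column space. Choose $C$ with $CA=I_r$. Then $L=ACL$, and symmetry gives $L=A(CLC^{\mathsf T})A^{\mathsf T}$. Thus $L=AHA^{\mathsf T}$ for a unique symmetric $r\times r$ matrix $H$, which must be invertible. Conversely, if $A$ has rank $r$ and $H$ is symmetric and invertible, then $AHA^{\mathsf T}$ has the same column space as $A$. Each symmetric matrix of rank $r$ therefore has exactly $|\mathrm{GL}_r(\F_2)|$ such representations, and a uniform pair $(A,H)$ yields a uniform matrix of rank $r$.

A uniform $n\times r$ matrix fails to have rank $r$ with probability at most $2^{r-n}$. Moreover, the number of choices for $H$ is bounded. It thus suffices to prove both assertions when $H$ is fixed and
\[
    (L_F)_{ij}=\alpha_i^{\mathsf T}H\alpha_j,
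\]
where $\alpha_1,\ldots,\alpha_n$ are independent uniform vectors in $\F_2^r$.

For $i<j\le n$, the pair $ij$ is an edge with probability $(1-2^{-r})/2$. The indicators of disjoint pairs are independent, so the number of edges within $[n]$ has variance $O(n^3)$. At most $n$ further edges contain the vertex $t$. Chebyshev's inequality now gives (i).

For (ii), the degree of the vertex $t$ is congruent modulo $2$ to the sum of all entries of $L_F$, and hence to its trace. Therefore,
\[
    |F|\equiv q(\alpha):=\sum_{i\le j}\alpha_i^{\mathsf T}H\alpha_j\pmod2.
\]
The polar form of the quadratic form $q$ is $\sum_{i\ne j}\alpha_i^{\mathsf T}H\beta_j$. Its matrix is $(I_n+J_n)\otimes H$, where $J_n$ is the all-one matrix, and so its rank is at least $(n-1)r$. The mean of $(-1)^{q(\alpha+\beta)+q(\alpha)}$ over $\alpha$ vanishes unless $\beta$ lies in the kernel of this matrix. Hence
\[
    \bigl(\E(-1)^{q(\alpha)}\bigr)^2
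    =\E_\beta\,\E_\alpha(-1)^{q(\alpha+\beta)+q(\alpha)}
    \le2^{-(n-1)r},
\]
which proves (ii).
\end{proof}

\section{Clique Densities After Random Recoloring}\label{sec:densities}

We now sum the contributions of all ranks. For use in Theorem~\ref{thm:towers}, we allow a range of dimensions and both types of form.

\begin{lemma}\label{lem:densities}
Fix $\kappa\ge0$, and put $z:=\sigma2^{n-m}$. Uniformly over $m\ge n-2$ and $\sigma\in\{+1,-1\}$,
\[
    \mathsf R=\sum_{r\ge0}a_rz^re^{\kappa/2^r}+o(1),
    \qquad
    \mathsf B=e^{-\kappa}+o(1).
\]
\end{lemma}

\begin{proof}
The definition of $w$ can be rewritten as
\[
    2w(x,y)=(1+\eta)+(1-\eta)\chi(x+y),
    \qquad
    2\bigl(1-w(x,y)\bigr)=(1-\eta)\bigl(1-\chi(x+y)\bigr).
\]
Expanding the products over all $M$ pairs, we obtain
\begin{equation}\label{eq:expansion}
    \mathsf R=\sum_FW(F)\,\tau(F),
    \qquad
    \mathsf B=(1-\eta)^M\sum_F(-1)^{|F|}\tau(F),
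\end{equation}
where $F$ ranges over all graphs on $[t]$ and $W(F):=(1+\eta)^{M-|F|}(1-\eta)^{|F|}$. Let $\E_r$ denote the average over graphs with $\rank L_F=r$. By Lemma~\ref{lem:character},
\begin{equation}\label{eq:byrank}
\begin{aligned}
    \mathsf R&=\sum_{r=0}^nz^r\,2^{-nr}S(n,r)\,\E_rW(F),\\
    \mathsf B&=(1-\eta)^M\sum_{r=0}^nz^r\,2^{-nr}S(n,r)\,\E_r(-1)^{|F|}.
\end{aligned}
\end{equation}

Since $\eta=\kappa/M$, we have $0\le W(F)\le e^\kappa$ and
\[
    W(F)=\exp\left(\kappa\Bigl(1-\frac{2|F|}M\Bigr)+O\Bigl(\frac{\kappa^2}{M}\Bigr)\right).
\]
For each fixed $r\ge1$, Lemma~\ref{lem:typical} therefore gives
\[
    \E_rW(F)\to e^{\kappa/2^r},
    \qquad
    \E_r(-1)^{|F|}\to0.
\]
The only graph of rank $0$ is the empty graph, for which these limits are $e^\kappa$ and $1$.

The coefficients of $z^r$ in Equation~\eqref{eq:byrank} do not depend on $m$ or $\sigma$. By Equation~\eqref{eq:count}, they are at most $e^\kappa a_r$ in absolute value. Since $|z|\le4$ and $\sum_r4^ra_r<\infty$, we may pass to the limit term by term, uniformly in $z$. Together with $2^{-nr}S(n,r)\to a_r$ and $(1-\eta)^M\to e^{-\kappa}$, this proves both formulas.
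\end{proof}

Smaller dimensions are needed only for Theorem~\ref{thm:towers}, where a lower bound on the red density is enough.

\begin{lemma}\label{lem:small}
Suppose that $\kappa=0$ and $j:=n-m\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item If $\sigma=+1$, then $\mathsf R\ge2$.
    \item If $\sigma=-1$, then
    \[
        \mathsf R\ge2^{\binom j2-1}\bigl(1-2^{-j-1}\bigr)\prod_{i=2}^m\bigl(1+2^{-i}\bigr).
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:expansion} holds for every $m$. If $\sigma=+1$, then all terms in its expression for $\mathsf R$ are positive. The terms of ranks $0$ and $1$ alone contribute $1+(2^n-1)2^{-m}\ge2$, which proves (i).

Now let $\sigma=-1$. The maximal subspaces of $V$ on which $Q$ vanishes have dimension $m-1$, and there are exactly $\prod_{i=2}^m(2^i+1)$ of them. This is the standard count of the generators of an elliptic quadric; see \cite{HT16}. If the vectors $y_i=x_i+x_t$, $i\in[n]$, span such a subspace, then all pairs are red. The number of $n$-tuples spanning a given subspace of dimension $m-1$ is
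\[
    \prod_{i=0}^{m-2}\bigl(2^n-2^i\bigr)\ge2^{n(m-1)}\bigl(1-2^{-j-1}\bigr).
\]
Since $|V^n|=2^{2mn}$, it follows that
\[
    \mathsf R\ge2^{M-2mn+n(m-1)+\binom{m+1}2-1}\bigl(1-2^{-j-1}\bigr)\prod_{i=2}^m\bigl(1+2^{-i}\bigr).
\]
Substituting $M=n(n+1)/2$ shows that the exponent of $2$ equals $\binom j2-1$.
\end{proof}

\section{Proofs of the Main Bounds}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Take $m=n$ and $\sigma=-1$, so that $z=-1$. Lemma~\ref{lem:densities} gives $(\mathsf R+\mathsf B)/2=\Gamma(\kappa)+o(1)$, and the theorem follows from Equation~\eqref{eq:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first coefficients are
\[
    (a_0,a_1,\ldots,a_6)=\left(1,\ 1,\ \frac23,\ \frac16,\ \frac1{45},\ \frac1{720},\ \frac1{22680}\right).
\]
For $r\ge1$, we have $a_{r+1}/a_r\le\frac43\cdot2^{-r}<1$. Thus the terms $a_re^{\kappa/2^r}$ are nonincreasing and tend to zero, and the alternating series in Equation~\eqref{eq:gamma} is at most its partial sum through $r=6$. With $\kappa=1/5$, we obtain
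\begin{align*}
    2\Gamma(1/5)
    &\le e^{-1/5}+e^{1/5}-e^{1/10}+\frac23e^{1/20}-\frac16e^{1/40}
        +\frac{e^{1/80}}{45}-\frac{e^{1/160}}{720}+\frac{e^{1/320}}{22680}\\
    &<0.81874+1.22141-1.10517+0.70085-0.17088+0.02251-0.00139+0.00005\\
    &=1.48612.
\end{align*}
By Theorem~\ref{thm:family}, $\limsup_{t\to\infty}\gamma_t<0.74306$. Hence $\gamma_t\le0.7431$ for every sufficiently large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
Let $\kappa=0$, and put
\[
    \rho:=\sum_{r\ge0}(-1)^ra_r.
\]
The partial sums through $r=5$ and $r=6$ show that $0.5208<\rho<0.5209$. Since $2\Gamma(0)=1+\rho$, we must prove that $\mathsf R+\mathsf B\ge1+\rho-o(1)$, uniformly in $m$ and $\sigma$.

If $m\le n-3$, then Lemma~\ref{lem:small} gives $\mathsf R\ge2$ for both values of $\sigma$, which suffices. We may therefore assume that $m\ge n-2$. Then $\mathsf B=1+o(1)$ by Lemma~\ref{lem:densities}, and it remains to show that $\mathsf R\ge\rho-o(1)$.

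For $\sigma=+1$, the same lemma gives $\mathsf R\ge1-o(1)$. For $\sigma=-1$, we distinguish four cases.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item If $m=n-2$, then $\mathsf R\ge7/8$ by Lemma~\ref{lem:small}.
    \item If $m=n-1$ and $m\ge4$, then Lemma~\ref{lem:small} gives $\mathsf R\ge\frac12\cdot\frac34\cdot\frac54\cdot\frac98\cdot\frac{17}{16}>0.56$.
    \item If $m=n$, then $\mathsf R=\rho+o(1)$ by Lemma~\ref{lem:densities}.
    \item If $m>n$, put $s:=2^{n-m}$. Truncating the alternating series in Lemma~\ref{lem:densities} gives
    \[
        \mathsf R\ge1-s+\frac23s^2-\frac16s^3-o(1).
    \]
    The polynomial exceeds $0.64$ at $s=1/2$, and it is at least $3/4$ for $0<s\le1/4$.
\end{enumerate}
In every case, $\mathsf R\ge\rho-o(1)$, as required.
\end{proof}

\begin{remark}
The benefit of recoloring is already visible to first order. Differentiating Equation~\eqref{eq:gamma} gives
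\[
    2\Gamma'(0)=-1+\sum_{r\ge0}a_r\left(-\frac12\right)^r<-0.35.
\]
The first term accounts for the blue cliques that are destroyed. The sum is the limiting normalized density of cliques in which one prescribed edge is blue and all other edges are red.
\end{remark}

\section{Conclusion and Future Directions}\label{sec:conclusion}

We have shown that
\[
    c_t\le0.7431\cdot2^{1-\binom t2}
\]
for all large $t$. The coloring is the elliptic tower of dimension $2t-2$, with each blue edge turned red independently with probability $1/\bigl(5\binom t2\bigr)$. Although the proportion of recolored edges tends to zero, the result has fewer monochromatic cliques, by a constant factor, than every unmodified orthogonal tower.

The main question that we leave open is whether $\gamma_t$ tends to zero. Our argument cannot decide it, since it rebalances two densities that are each of the same order as in a random coloring. It would also be interesting to find a single coloring in which, for large $t$, both normalized densities are substantially below $1$ before any rebalancing. In the tower used here, only the red density has this property. Finally, it is not known whether $\log_2(1/c_t)$ is asymptotic to $t^2/2$.

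\end{document}
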